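# A short proof that constant vorticity suppresses the Benjamin–Feir instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Nguyen described the spectrum near the origin for small Stokes waves on deep water of constant vorticity $\gamma$. They showed that the Benjamin–Feir instability is present for $\gamma<2/\sqrt3$ and absent for $\gamma>2/\sqrt3$. We give a short proof of their full theorem, including the analytic remainders. The eigenvalue problem is rewritten as one symmetric scalar equation. Translation invariance then reduces the stability index to two matrix entries, which we compute by hand.

## 1. Known results and what is new

For irrotational waves, the Benjamin–Feir instability was proved by Bridges and Mielke [BM] in finite depth and by Nguyen and Strauss [NS] in deep water. Berti, Maspero and Ventura [BMV1] obtained the whole figure-eight of unstable eigenvalues. For constant vorticity, Thomas, Kharif and Manna [TKM] formally predicted the threshold $2/\sqrt3$. I know of two proofs in deep water. (For finite depth see [CN2, FS, HHY2].)

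* Chen and Nguyen [CN, Theorem 1.1] expand a Kato basis and a $3\times3$ matrix in the amplitude and the square root of the Floquet exponent. They then prove a series of cancellations valid to all orders and solve the characteristic cubic. Both the matrix and the roots are computed with Mathematica.
* Hsiao, Hur and Yang [HHY, Theorem 1.1] obtained the result independently. They expand right and left Kato bases, determine the Jordan structure at zero Floquet exponent, rescale the reduced matrix and block-triangularize it.

What is new here is the proof. It uses no Kato transformation, generalized eigenvectors, block decoupling or computer algebra. No eigenvector is expanded, and the second-order correction to the wave speed is never computed. The proof occupies Sections 3–6 and uses no lemma of [CN] or [HHY]. It rests on three observations.

1. Eliminating one unknown gives a symmetric scalar operator that is analytic in the Floquet exponent $\mu$.
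2. The translation mode alone makes the reduced determinant divisible by $\mu^2$. It also equates the one difficult matrix entry to an entry that can be read off directly.
3. That entry involves only second harmonics of the wave, and these satisfy two linear algebraic equations.

Several ingredients are borrowed. Conformal flattening and Lyapunov–Schmidt reduction were used for $\gamma=0$ in [NS]; see also [DMP]. One-sided continuation in $\mu$, rescaling of the eigenvalue by $\mu$, and the parity of the translation mode all appear in [CN, HHY]. Identity (6) below is the steady form of Wu's equation [Wu]. For $\gamma=0$, the operator in Lemma 1(a) is essentially Plotnikov's form of the linearized steady problem [P].

## 2. The statement

Gravity and the wavenumber equal one. Let $c>0$ solve $c-c^{-1}=\gamma$, and put
$$
b=c+\frac1c,\qquad v=\frac{c^2}{b}=\frac{c^3}{c^2+1},\qquad N=\frac{(3-c^2)(c^4+1)}{(c^2+1)^3}.
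$$
We will use the identities
$$
2c=b+\gamma,\qquad 1+c\gamma=c^2,\qquad 2+c\gamma=cb,\qquad v(v-\gamma)=b^{-2},\qquad \gamma v-c^2=-2c/b .
$$

Sobolev spaces consist of $2\pi$-periodic functions. The functions $e_k=e^{ikx}$ are orthonormal, $\hat f(k)=\langle f,e_k\rangle$, $D=-i\partial_x$ and $\mathcal H=-i\operatorname{sgn}D$. We write $O(\varepsilon^n)$ for $\varepsilon^n$ times an analytic function of all the parameters present. We write $O_n$ for a real analytic function vanishing to order at least $n$ at the origin.

**The wave.** In a frame moving with speed $c_\varepsilon$, the water wave equations are [Wa]
$$
\begin{aligned}
\eta_t&=(c_\varepsilon+\gamma\eta)\eta_x+G(\eta)\psi,\\
\psi_t&=(c_\varepsilon+\gamma\eta)\psi_x-\eta-\frac{\psi_x^2}2+\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{2(1+\eta_x^2)}+\gamma\partial_x^{-1}G(\eta)\psi ,
\end{aligned}\tag{1}
$$
where $G$ is the deep-water Dirichlet–Neumann operator. The Stokes waves are a family of steady solutions, analytic in $(x,\varepsilon)$, with $\eta$ even, $\psi$ odd and
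$$
\eta=\varepsilon\cos x+O(\varepsilon^2),\qquad \psi=c\varepsilon\sin x+O(\varepsilon^2),\qquad c_\varepsilon=c+O(\varepsilon^2).\tag{2}
$$
Their existence is standard (see [BBMM] and the appendix). We fix any such family.

Parametrize the surface by $Z=\zeta+iy$, where $\zeta=x+\mathcal Hy$ and $y=\eta\circ\zeta$. The implicit function theorem gives a unique small even solution $y=\varepsilon\cos x+O(\varepsilon^2)$, analytic in $\varepsilon$ with values in $H^s$ for a fixed large $s$. Since $Z-x$ is small and has no positive frequencies, $Z$ extends to a conformal map of the lower half-plane onto the fluid.

Let $(V,B)$ be the gradient of the harmonic extension of $\psi$, evaluated at $Z(x)$. Define the real even functions
$$
p=\frac{c_\varepsilon+\gamma y-V}{\zeta'},\qquad a=\frac{1-pB'}{\zeta'}.
$$
By (2), $V-iB=c\varepsilon e^{-ix}+O(\varepsilon^2)$ and $\zeta'=1+\varepsilon\cos x+O(\varepsilon^2)$. Hence
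$$
p=c-b\varepsilon\cos x+O(\varepsilon^2),\qquad a=1-cb\varepsilon\cos x+O(\varepsilon^2).\tag{3}
$$

**The operator.** Let $Se_k=e_k$ for $k\ge0$ and $Se_k=-e_k$ for $k<0$. For $0\le\mu<\frac12$ put
$$
\Lambda=|D+\mu|=|D|+\mu S,\qquad P=\Lambda^{1/2}p\Lambda^{1/2}-\frac\gamma2 ,
$$
$$
\mathcal L=\begin{pmatrix} iSP&1\\ -\Lambda^{1/2}a\Lambda^{1/2}-\gamma^2/4& iPS\end{pmatrix}:(H^1)^2\to(L^2)^2 .\tag{4}
$$
For $\mu>0$ this is the linearization of (1) at Floquet exponent $\mu$, as recalled in the appendix. It is exactly the operator $\mathcal L_{\sqrt\mu,\varepsilon}$ of [CN], where $c$ and $a$ are written $c_0$ and $(1+q)/\zeta'$.

**Theorem** (Chen–Nguyen). *Let $\gamma\neq0$. There are $\varepsilon_0,\mu_0>0$, a disc $\mathbb D$ centred at $0$, and real analytic functions of $(\mu,\varepsilon)$*
$$
r_0=O_2,\qquad r_1=O_2,\qquad \Delta=N\varepsilon^2-\frac{4c^6}{(c^2+1)^6}\mu^2+O_3
$$
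*with the following property. For $|\varepsilon|<\varepsilon_0$ and $0<\mu<\mu_0$, the spectrum of $\mathcal L$ in $\mathbb D$ consists of three eigenvalues, counted with algebraic multiplicity:*
$$
\lambda_*=i\mu\Big(\frac{c^3}{c^2-1}-\frac{c^3}{(c^2-1)^3}\mu+r_0\Big),\qquad
\lambda_{1,2}=i\mu\Big(v-\frac{r_1}2\Big)\pm\frac\mu2\sqrt\Delta .
$$

*(i) If $\gamma>2/\sqrt3$, then $\Delta<0$, so all three eigenvalues are purely imaginary.*

*(ii) If $\gamma<2/\sqrt3$, there is a function $\underline\mu:(-\varepsilon_0,\varepsilon_0)\to[0,\mu_0)$ of the form*
$$
\underline\mu(\varepsilon)=\sqrt{\frac{(c^2+1)^3(3-c^2)(c^4+1)}{4c^6}}\;|\varepsilon|+O(\varepsilon^2)
$$
*such that $\Delta$ has the sign of $\underline\mu(\varepsilon)-\mu$. Thus $\lambda_{1,2}$ have opposite nonzero real parts for $\mu<\underline\mu$ and are purely imaginary for $\mu>\underline\mu$. At $\mu=\underline\mu$ both equal $iv\underline\mu+iO(\varepsilon^3)$. The remainders in (ii) are real analytic for $\varepsilon\ge0$ and for $\varepsilon\le0$ separately.*

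In [CN, Theorem 1.1], the $\mu^2$ term of $\lambda_*$ is printed with denominator $(c^2-1)^4$. This is a misprint. At $\varepsilon=0$, the block of (4) at frequency zero has the eigenvalue
$$
i\Big(c\mu-\frac\gamma2+\frac\gamma2\sqrt{1+4\mu/\gamma^2}\Big)=i\Big(\frac{c^2}\gamma\mu-\frac{\mu^2}{\gamma^3}+\cdots\Big),
$$
and $\gamma^{-3}=c^3/(c^2-1)^3$. The reduced matrix in [CN] also has the exponent $3$.

## 3. Two facts about the wave

For a steady wave, (1) says that the surface is a streamline on which Bernoulli's law holds:
$$
B=-py',\qquad p^2|Z'|^2+2y=\text{const}.\tag{5}
$$
To see this, work in the original variable, where $G(\eta)\psi=B-V\eta_x$ and $\psi_x=V+B\eta_x$, and put $U=c_\varepsilon+\gamma\eta-V$. The first equation of (1) reads $B=-U\eta_x$. It also gives $\gamma\partial_x^{-1}G(\eta)\psi=-\frac12(c_\varepsilon+\gamma\eta)^2+\text{const}$. The second equation then becomes $U^2(1+\eta_x^2)+2\eta=\text{const}$. Composing with $\zeta$ gives (5).

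**Lemma 1.**

*(a) $(p|D|p-a-\gamma p)\,y'=0$.*

*(b) With $p_2=b\gamma/c-b^3/(2c^2)$,*
$$
\hat p(2)=\frac{\varepsilon^2}4\,p_2+O(\varepsilon^3),\qquad \hat a(2)=\frac{\varepsilon^2}4\,(2cp_2+b^2)+O(\varepsilon^3).
$$

*Proof.* Differentiating Bernoulli's law gives $\operatorname{Re}\big(\overline{Z'}\,(p(pZ')'+i)\big)=0$. So $p(pZ')'+i$ is a real multiple of $iZ'$. Its imaginary part is $1-pB'=a\zeta'$, and therefore
$$
p(pZ')'+i=iaZ'.\tag{6}
$$
Both $Z'-1$ and $V-iB$ extend holomorphically to the lower half-plane and decay at depth. They therefore contain only negative frequencies.

(a) On negative frequencies $|D|=i\partial_x$. Applied to $V-iB$, this gives $|D|B=-V'$. The real part of (6) is $p(p\zeta')'=-ay'$. Hence
$$
p|D|(py')=pV'=p\big(\gamma y'-(p\zeta')'\big)=(\gamma p+a)y' .
$$

(b) Every function involved has the form $f=f^{(0)}+\varepsilon f^{(1)}+\varepsilon^2f^{(2)}+O(\varepsilon^3)$, with $f^{(0)}$ constant and $f^{(1)}\in\operatorname{span}(e_1,e_{-1})$. Put $t=\varepsilon e^{ix}/2$. Let $[f]$ be the part of the Taylor–Fourier expansion of $f$ consisting of the monomials $1,t,t^2$. Then $[f']=it\partial_t[f]$, and $[fg]=[f][g]$ modulo $t^3$.

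Since $Z'-1$ and $V-iB$ have only negative frequencies, $[Z']=1$ and $[V-iB]=0$. Write $[y]=t+y_2t^2$ and $[p]=c-bt+p_2t^2$, with $y_2,p_2$ to be found. Then
$$
[\overline{Z'}]=[Z'-2iy']=1+2t+4y_2t^2 .
$$
Apply $[\,\cdot\,]$ to the identity $p\overline{Z'}=c_\varepsilon+\gamma y-(V-iB)$, to Bernoulli's law, and to (6). Modulo $t^3$ we get
$$
[p](1+2t+4y_2t^2)=c+\gamma[y],\qquad [p](c+\gamma[y])=c^2-2[y],\qquad [a]=1+[p]\,t\partial_t[p].
$$
The $t^2$ coefficients of the first two equations give
$$
p_2=2b-(2c+b)y_2,\qquad p_2=b\gamma/c-by_2 .
$$
So $y_2=b^2/(2c^2)$, and $p_2$ is as stated. By the third equation, the $t^2$ coefficient of $[a]$ is $2cp_2+b^2$. ∎

## 4. A scalar equation

Let $\mu>0$, and write the spectral parameter as $\lambda=i\mu z$. Given $w\in H^2$, set
$$
u_1=\Lambda^{-1/2}w,\qquad u_2=i(\mu z-SP)u_1 .
$$
Then $u\in(H^1)^2$, and the first component of $(\mathcal L-i\mu z)u$ vanishes. Since $S^2=1$, the second component is
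$$
\Big((\mu z-PS)(\mu z-SP)-\Lambda^{1/2}a\Lambda^{1/2}-\frac{\gamma^2}4\Big)u_1=\Lambda^{1/2}Qw,
$$
where
$$
Q=p\Lambda p-a-\gamma p-\mu z(pS+Sp)+(\mu^2z^2+\gamma\mu zS)\Lambda^{-1}.\tag{7}
$$
Thus $i\mu z$ is an eigenvalue of $\mathcal L$ whenever $Q$ has a nontrivial kernel in $H^2$.

The last term of (7) multiplies $e_0$ by $\mu z^2+\gamma z$, so its singularity at $\mu=0$ is removable. With $\Lambda=|D|+\mu S$, the operator $Q:H^2\to H^1$ is therefore analytic in $(z,\mu,\varepsilon)$ for small $\mu$ of either sign. For real parameters $Q$ is symmetric. Its entries $Q_{jk}=\langle Qe_k,e_j\rangle$ are then real, because $p$ and $a$ are real and even.

At $\varepsilon=0$ the operator is diagonal, $Qe_k=d_ke_k$, with
$$
d_0=\gamma z-c^2+\mu(z-c)^2,\qquad d_{\pm1}=\mp b\mu(z-v)+\mu^2\,\frac{z(z-\gamma)}{1\pm\mu}.\tag{8}
$$
If also $\mu=0$, then $d_k=c^2(|k|-1)$ for $k\ne0$.

Let $\Pi$ be the orthogonal projection onto $E=\operatorname{span}(e_{-1},e_0,e_1)$, and let $\Pi^\perp=1-\Pi$. Restrict $z$ to a fixed disc containing $v$ and $c^2/\gamma$. For small $(\mu,\varepsilon)$, the operator $\Pi^\perp Q\Pi^\perp:\Pi^\perp H^2\to\Pi^\perp H^1$ is invertible. So each $f\in E$ has a unique lift $\tilde f\in H^2$ with $\Pi\tilde f=f$ and $Q\tilde f\in E$. Define $Mf=Q\tilde f$. Explicitly,
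$$
M=\Pi Q\Pi-\Pi Q\Pi^\perp(\Pi^\perp Q\Pi^\perp)^{-1}\Pi^\perp Q\Pi .\tag{9}
$$
This $3\times3$ matrix is analytic, and it is real symmetric for real parameters. *If $\mu>0$ and $\det M=0$, then $i\mu z$ is an eigenvalue of $\mathcal L$.*

By (3), the term of $Q$ linear in $\varepsilon$ shifts frequencies by exactly $\pm1$. The second term of (9) is therefore $O(\varepsilon^2)$. Its $(1,-1)$ entry is $O(\varepsilon^3)$, because no frequency $k$ with $|k|\ge2$ is adjacent to both $1$ and $-1$. Hence
$$
\begin{aligned}
M_{kk}&=d_k+O(\varepsilon^2),\\
M_{\pm1,0}&=Q_{\pm1,0}+O(\varepsilon^2)=O(\varepsilon),\\
M_{1,-1}&=Q_{1,-1}+O(\varepsilon^3)=O(\varepsilon^2).
\end{aligned}\tag{10}
$$

## 5. The determinant

**Lemma 2.** *We have $\det M=\mu^2F(z,\mu,\varepsilon)$, where $F$ is analytic and is real for real arguments. Moreover,*
$$
F=d_0\,\frac{d_1}\mu\,\frac{d_{-1}}\mu+O(\varepsilon^2),\qquad F(v,0,\varepsilon)=\frac{cbN}2\,\varepsilon^2+O(\varepsilon^3).\tag{11}
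$$

*Proof.* **The factor $\mu^2$.** Let $f=e_1-e_{-1}$, and let $\Pi_0$ be the projection onto $e_0$. Take $z$ real, $\varepsilon\ne0$ real and small, and $\mu=0$. Then
$$
Q=p|D|p-a-\gamma p+\gamma z\Pi_0,\tag{12}
$$
so $Qy'=0$ by Lemma 1(a). The function $y'$ is odd, and $\Pi y'$ is a nonzero multiple of $f$. Thus $\tilde f$ is a multiple of $y'$, and $Mf=Q\tilde f=0$.

Now differentiate the identity $\langle Mf,f\rangle=\langle Q\tilde f,\tilde f\rangle$ in $\mu$ at $\mu=0$. Since $Q$ is symmetric and $Q\tilde f=0$,
$$
\partial_\mu\langle Mf,f\rangle=\langle(\partial_\mu Q)\tilde f,\tilde f\rangle,\qquad
\partial_\mu Q=pSp-z(pS+Sp)+z^2\Pi_0+\gamma zD^{-1}(1-\Pi_0).
$$
Each term of $\partial_\mu Q$ maps odd functions to even functions, so this derivative is zero.

By analyticity, $Mf$ is divisible by $\mu$ and $\langle Mf,f\rangle$ by $\mu^2$, for all $z$ and $\varepsilon$. The change of basis from $(e_{-1},e_0,e_1)$ to $(f,e_1,e_0)$ has determinant $\pm1$. Writing the form $\langle M\cdot,\cdot\rangle$ in the new basis gives
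$$
\det M=\det\begin{pmatrix}\mu^2\alpha&\mu\beta_1&\mu\beta_0\\ \mu\beta_1&M_{11}&M_{10}\\ \mu\beta_0&M_{10}&M_{00}\end{pmatrix},
$$
where the analytic functions $\alpha,\beta_0,\beta_1$ are defined by
$$
\mu^2\alpha=M_{11}+M_{-1,-1}-2M_{1,-1},\qquad \mu\beta_j=M_{j,1}-M_{j,-1}.
$$
So $\det M=\mu^2F$, with
$$
F=\alpha\,(M_{11}M_{00}-M_{10}^2)-\beta_1^2M_{00}+2\beta_0\beta_1M_{10}-\beta_0^2M_{11}.\tag{13}
$$
By (10), $\det M=d_0d_1d_{-1}+O(\varepsilon^2)$. An analytic function divisible by both $\mu^m$ and $\varepsilon^n$ is divisible by $\mu^m\varepsilon^n$, so such remainders survive division by powers of $\mu$. This proves the first formula in (11).

**The coefficient of $\varepsilon^2$.** Set $(z,\mu)=(v,0)$. From (8) and (10),
$$
\alpha=\frac2{b^2}+O(\varepsilon^2),\qquad \beta_1=O(\varepsilon^2),\qquad \beta_0=O(\varepsilon),\qquad M_{00}=-\frac{2c}b+O(\varepsilon^2).
$$
The relation $Mf=0$ gives $M_{11}=M_{1,-1}$. So by (10) we need only the entries $Q_{10}$ and $Q_{1,-1}$ of (12). Use
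$$
(p|D|p)_{jk}=\sum_n\hat p(j-n)\,|n|\,\hat p(n-k),
$$
together with (3) and Lemma 1(b). This gives
$$
\begin{aligned}
M_{10}&=(c-\gamma)\hat p(1)-\hat a(1)+O(\varepsilon^2)=\frac\varepsilon2\,b\gamma+O(\varepsilon^2),\\
M_{11}&=(2c-\gamma)\hat p(2)-\hat a(2)+O(\varepsilon^3)=-\frac{\varepsilon^2}4\,(b^2+\gamma p_2)+O(\varepsilon^3).
\end{aligned}
$$
The last three terms of (13) are thus $O(\varepsilon^4)$, and
$$
F(v,0,\varepsilon)=\frac{\varepsilon^2}{2b^2}\Big(\frac{2c}b(b^2+\gamma p_2)-b^2\gamma^2\Big)+O(\varepsilon^3).
$$
After inserting $p_2$, the bracket becomes
$$
2cb+2\gamma^2-c\gamma b^2=-c^4+3c^2-1+3c^{-2}=\frac{(3-c^2)(c^4+1)}{c^2}=cb^3N .
$$
This proves the second formula in (11). ∎

## 6. Proof of the theorem

**The simple root.** By (8) and (11),
$$
F(z,0,0)=-b^2(z-v)^2(\gamma z-c^2).
$$
The root $c^2/\gamma$ is simple, since $\gamma\ne b$. The implicit function theorem continues it to a real analytic, real-valued root $z_*(\mu,\varepsilon)$. By (11), $z_*$ differs by $O(\varepsilon^2)$ from the nearby root of $d_0$. Since $c^2/\gamma-c=1/\gamma$,
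$$
z_*=\frac{c^2}\gamma-\frac\mu{\gamma^3}+O_2 .
$$
This gives the eigenvalue $\lambda_*=i\mu z_*$.

**The double root.** Put $z=v+h$. By (8), $d_{\pm1}/\mu=\mp bh+\mu/b^2+O_2$ and $d_0=-2c/b+O_1$, in the variables $(h,\mu,\varepsilon)$. So (11) gives
$$
F(v+h,\mu,\varepsilon)=2cb\Big(h^2-\frac{\mu^2}{b^6}+\frac N4\varepsilon^2\Big)+O_3 .\tag{14}
$$
By the real analytic Weierstrass preparation theorem, $F=W\cdot(h^2+r_1h+r)$. Here $W(0)=2cb$, and $r_1,r$ are real analytic functions of $(\mu,\varepsilon)$. Divide (14) by $W$ and compare the terms of degree at most two. We find
$$
r_1=O_2,\qquad \Delta:=4r-r_1^2=N\varepsilon^2-\frac4{b^6}\mu^2+O_3 .
$$
The two roots $h=-\frac12r_1\mp\frac i2\sqrt\Delta$ give the eigenvalues $\lambda_{1,2}=i\mu(v+h)$.

**There is no other spectrum near $0$.** The operator (4) is norm continuous in $(\mu,\varepsilon)$ for $\mu\ge0$. At $\mu=\varepsilon=0$ it is a Fourier multiplier, whose block at frequency $k$ has determinant $c^2|k|(1-|k|)$.

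For $|k|\ge2$ the block is invertible, and its inverse has norm at most $C/|k|$. For $k=0$ and $k=\pm1$ the block is singular, with nonzero trace $-i\gamma$ and $\pm ib$ respectively. So $0$ is an isolated eigenvalue of algebraic multiplicity three.

Choose a small disc $\mathbb D$ whose closure contains no other spectrum. For small $(\mu,\varepsilon)$, the Riesz projection of $\mathcal L$ for $\mathbb D$ is norm continuous and hence has rank three. Thus $\mathcal L$ has exactly three eigenvalues in $\mathbb D$, counted with multiplicity, and they vary continuously [K, IV.3.4–5].

When $\mu>0$ and $\Delta\ne0$, the eigenvalues $\lambda_*,\lambda_1,\lambda_2$ are distinct, so they are these three. The set $\{\Delta\neq0\}$ is dense, so by continuity the same holds when $\Delta=0$.

**The sign of $\Delta$.** The number $N$ has the sign of $\sqrt3-c$, which is the sign of $2/\sqrt3-\gamma$. If $N<0$, the quadratic part of $\Delta$ is negative definite. This proves (i).

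Let $N>0$. Every monomial in $(\mu,\varepsilon)$ of degree at least three is divisible by $\varepsilon^2$ or by $\mu^2$. Therefore
$$
\Delta=\varepsilon^2(N+O_1)-\mu^2(4b^{-6}+O_1)=(4b^{-6}+O_1)(\varepsilon^2g^2-\mu^2),
$$
where $g(\mu,\varepsilon)$ is analytic and $g(0,0)=\frac12b^3\sqrt N>0$. For $\mu>0$, the sign of $\Delta$ is that of $|\varepsilon|g-\mu$. For small $\varepsilon$, this last function is strictly decreasing in $\mu$.

Apply the implicit function theorem to the two equations $\mu=\pm\varepsilon g(\mu,\varepsilon)$. It shows that $|\varepsilon|g-\mu$ vanishes at
$$
\underline\mu(\varepsilon)=\tfrac12b^3\sqrt N\,|\varepsilon|+O(\varepsilon^2),
$$
which is analytic for each sign of $\varepsilon$. The leading coefficient is the one in the theorem. Shrink $\varepsilon_0$ so that $\underline\mu<\mu_0$. Finally, $\underline\mu\,r_1(\underline\mu,\varepsilon)=O(\varepsilon^3)$ for each sign of $\varepsilon$, because $r_1=O_2$. This proves (ii). ∎

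**Remark.** The hypothesis $\gamma\ne0$ was used only for the root $z_*$ and for the count. For $\gamma=0$ the same argument produces the two eigenvalues
$$
\frac{i\mu}2(1+O_2)\pm\frac\mu8\sqrt{8\varepsilon^2-\mu^2+O_3},
$$
which form the figure-eight of [BMV1]. As in [CN, HHY], the sign of $\Delta$ at $\gamma=2/\sqrt3$ is not decided here.

## Appendix. The standard background

This appendix recalls where the wave (2) and the operator (4) in the statement come from.

**The Stokes branch.** Let $H^{\sigma,s}$ have squared norm $\sum_k e^{2\sigma|k|}(1+k^2)^s|\hat f(k)|^2$, with $\sigma>0$ and $s$ a large half-integer. By [BMV2], the map $\eta\mapsto G(\eta)$ is analytic from a small ball of $H^{\sigma,s}$ into the bounded operators $H^{\sigma,s}\to H^{\sigma,s-1}$.

Restrict (1) to even $\eta$ and odd $\psi$, and linearize at the flat state with speed $c$. The linearization is invertible on constant $\eta$. On the coefficients of $(\cos kx,\sin kx)$, $k\ge1$, it acts by
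$$
\begin{pmatrix}-ck&k\\-1&ck-\gamma\end{pmatrix},
$$
whose determinant is $c^2k(1-k)$. Only the block $k=1$ is singular, and its determinant $1+c\gamma-c^2$ has a simple zero as a function of the speed. The Crandall–Rabinowitz theorem [CR] gives an analytic branch tangent to $(\cos x,c\sin x)$. The terms quadratic in this vector have frequencies $0$ and $\pm2$ only, so the speed has no term linear in $\varepsilon$. This is (2).

**The linearization.** In the original variable, the shape derivative of $G(\eta)\psi$ in the direction $\dot\eta$ is $-G(\eta)(B\dot\eta)-(V\dot\eta)_x$ [L]. With $U$ as in Section 3 and the good unknown $\omega=\dot\psi-B\dot\eta$, the linearization of (1) on perturbations with nonzero Floquet exponent is
$$
\dot\eta_t=(U\dot\eta)_x+G(\eta)\omega,\qquad
\omega_t=-(1-UB_x)\dot\eta+U\omega_x+\gamma\partial_x^{-1}G(\eta)\omega .
$$
Conformal invariance gives $\zeta'\,(G(\eta)\omega)\circ\zeta=|D|(\omega\circ\zeta)$. So $w=\zeta'\,\dot\eta\circ\zeta$ and $\phi=\omega\circ\zeta$ satisfy
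$$
w_t=(pw)'+|D|\phi,\qquad \phi_t=-aw+p\phi'+\gamma\mathcal H\phi .
$$
Factoring out $e^{i\mu x}$ replaces $|D|,\ \partial_x,\ \mathcal H$ by $\Lambda,\ iS\Lambda,\ -iS$. The variables $u_1=\Lambda^{-1/2}w$ and $u_2=\Lambda^{1/2}\phi+\frac{i\gamma}2Su_1$ then satisfy $u_t=\mathcal Lu$.
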